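# Embedded $H$-Planes in Hyperbolic 3-Space: A Counterexample and a Corrected Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coskunuzer stated that every Jordan curve in $S^2_\infty$ bounds a properly embedded minimizing $H$-plane in $\mathbf H^3$ for every $H\in(-1,1)$. We show that this is false for $0<|H|\le 1/3$, even for smooth curves. We then give short proofs of a corrected statement. Every Jordan curve bounds a properly embedded $H$-plane for every $H\in(-1,1)$. This plane can be taken to be least area when $H=0$, and to minimize on one side when $H\neq0$.

## 1. Introduction

This paper concerns the asymptotic $H$-Plateau problem for planes. The main theorem of [C3] asserts that for every Jordan curve $\Gamma\subset S^2_\infty$ and every $H\in(-1,1)$, there is a properly embedded *minimizing* $H$-plane asymptotic to $\Gamma$. Its proof relies on the case of curves with a smooth point [C1], and that case relies on an embeddedness theorem for minimizing $H$-disks [C2].

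We do not prove this assertion at full strength, because it is false.

**Theorem 1.1.** *If $0<|H|\le 1/3$, there is a smooth Jordan curve in $S^2_\infty$ which is spanned by no properly embedded minimizing $H$-plane.*

The only conclusion that has to be weakened is "minimizing", and only when $H\ne0$.

**Theorem 1.2.** *Let $\Gamma\subset S^2_\infty$ be a Jordan curve and let $0<|H|<1$. Then $\Gamma$ is spanned by a properly embedded stable $H$-plane $\mathcal P_H$ with the following properties.*

1. *It minimizes $\mathcal I_H$ against all compactly supported competitors, of any topological type, lying on the side opposite to its mean curvature vector.*
2. *It is invariant under every isometry preserving each component of $S^2_\infty-\Gamma$.*

**Theorem 1.3.** *Every Jordan curve in $S^2_\infty$ is spanned by a properly embedded least area plane.*

Theorems 1.2 and 1.3 prove the existence statement in the abstract of [C3]. The application to quasi-Fuchsian manifolds also survives (Corollary 4.2). We use no result from [C1, C2, C3], no regularity at infinity, and no embeddedness theorem for $H$-disks with $H\neq 0$.

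The counterexample starts from two $H$-caps that cross each other. Sarnataro and Stryker [SS, §3.2] used such caps to show that minimizers over isotopy classes need not be smooth. We join the two circles by a thin bridge, a device familiar from Hall's examples [Ha].

For Theorem 1.2, we take the largest closed set obeying a maximum principle. This is Perron's method, as used for trapped regions in [AM, Ei], and our sets are a one-sided version of White's $(m,h)$-sets [Wh]. By maximality, this set contains every minimal disk whose boundary it contains, and this forces its boundary to be a plane. Related uses of maximality appear in [HI, Lemma 4.1] and [Sp].

Theorem 1.3 is due to Soma [So]; other proofs are in [C0] and [HLS, Theorem 3.1]. We follow Anderson's original scheme [An], which lacked a local area bound (see [C1, Remark 3.1]). Lemma 5.1 supplies that bound in a few lines.

Section 2 fixes the conventions and lists the standard results we use. Sections 3, 4 and 5 prove Theorems 1.1, 1.2 and 1.3, and Section 6 contains final remarks.

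## 2. Preliminaries

We write $|\cdot|$ for area, $\|\cdot\|$ for volume, and $N_\delta$ for the closed $\delta$-neighborhood. The balls $B_n$ have radius $n$ and a fixed center. Mean curvature is the average of the principal curvatures.

### 2.1. $H$-Planes

Let $S^2_\infty-\Gamma=\Omega^+\cup\Omega^-$. A properly embedded plane $\mathcal P$ *spans* $\Gamma$ if its two closed sides $\Delta^\pm$ satisfy $\partial_\infty\Delta^\pm=\overline{\Omega^\pm}$. In particular, $\partial_\infty\mathcal P=\Gamma$. It is an *$H$-plane* if its mean curvature vector is $H$ times the unit normal pointing into $\Delta^+$. This is the sign convention of [C3]. Exchanging $\Omega^+$ and $\Omega^-$ reverses the sign, so in all proofs we assume
$$H=\tanh r,\qquad r\ge0.$$

As in [C3], $\mathcal P$ is *minimizing* if each compact subdisk $D$ minimizes $\mathcal I_H=\text{Area}+2H\,\text{Vol}$ among disks with the same boundary. Here Vol is the oriented volume on the negative side.

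The unit vector field $-z\partial_z$ in the upper half-space has divergence $2$. Hence $2\|U\|\le|\partial U|$ for bounded regions $U$. Suppose that an embedded disk $E$ meets a minimizing disk $D$ exactly along their common boundary, and that $D\cup E=\partial U$. Then $|D|\le|E|+2H\|U\|$, and therefore
$$(1-H)|D|\le(1+H)|E|.\tag{2.1}$$
This is the only consequence of minimizing used in Theorem 1.1.

### 2.2. Maximum Principle

Where $\nabla f\ne0$, put $\mathcal Mf=\frac12\operatorname{div}(\nabla f/|\nabla f|)$.

**Definition 2.1.** Let $h\in\mathbb R$. A closed set $Z$ is an *$h$-set* in an open set $O$ if $\mathcal Mf(p)\le h$ whenever $f$ is smooth near $p\in Z\cap O$, $\nabla f(p)\neq0$, and $f|_Z$ has a local maximum at $p$. When $O$ is not mentioned, $O=\mathbf H^3$.

The condition is vacuous at interior points of $Z$. A closed domain whose boundary has mean curvature $h$ with respect to the inward normal is an $h$-set. A compact immersed minimal surface is a $0$-set away from its boundary.

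We write $\limsup Z_n$ for the set of subsequential limits of points $z_n\in Z_n$.

**Lemma 2.2.** *Let $h_n\to h$. Suppose that each point of $O$ has a neighborhood in which $Z_n$ is an $h_n$-set for large $n$. Then $\limsup Z_n$ is an $h$-set in $O$. In particular, the closure of any union of $h$-sets is an $h$-set.*

*Proof.* Given $f$ and $p$, subtract $d(\cdot,p)^4$ from $f$ to make the maximum strict. Along a subsequence, $f|_{Z_n}$ then has local maxima $p_n\to p$. Hence $\mathcal Mf(p)=\lim \mathcal Mf(p_n)\le h$. The closure of a union is the $\limsup$ of a sequence of its members, with repetitions allowed. ∎

For a closed round disk $\Theta\subset S^2_\infty$, let $t_\Theta$ be the signed distance to the geodesic plane spanning $\partial\Theta$, positive on the side of $\Theta$. Then $\mathcal Mt_\Theta=\tanh t_\Theta$.

**Lemma 2.3.** *If $Z$ is an $h$-set and $\Theta\cap\partial_\infty Z=\emptyset$, then $\tanh t_\Theta\le h$ on $Z$.*

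*Proof.* The function $t_\Theta$ tends to $-\infty$ at infinity in $Z$, so it attains its maximum on $Z$. Apply Definition 2.1 at that point. ∎

In the same way, a compact minimal surface lies in the convex hull of its boundary. Since spheres have mean curvature greater than $1$, a compact $H$-surface lies in every ball containing its boundary.

### 2.3. Standard Results

**(A) Minimizers** [Ma], [ZZ, Theorem 2.2]. Let $h$ be a smooth function, $B$ a ball, and $C$ a set of locally finite perimeter. Among sets equal to $C$ outside $B$, the functional
$$J_h(E)=\operatorname{Per}(E)-2\int_Eh$$
has a minimizer. Inside $B$, its boundary is smooth and properly embedded, with inward mean curvature $h$. It is stable where $h$ is constant. Here and below, $\operatorname{Per}$ and $J_h$ are computed in a ball containing all modifications, and minimizers are represented by their closed supports.

**(B) Compactness** [RST]. A two-sided stable constant mean curvature surface in $\mathbf H^3$ has second fundamental form bounded in terms of the distance to its boundary. Consider a sequence of such surfaces, properly embedded in balls exhausting $\mathbf H^3$, with locally bounded area. It follows that a subsequence consists, near each point, of a fixed finite number of disjoint graphs which converge smoothly.

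**(C) Least area disks.** A smooth Jordan curve in $\mathbf H^3$ bounds a least area disk [Mo], which is immersed in its interior [Gu]. If the curve lies on a round sphere, the disk is embedded [MY].

We also use the divergence theorem in the following form. Let $\xi$ be a vector field with $|\xi|\le1$ which equals the outward normal along the boundary of a smooth domain $\mathcal D$. Then
$$\begin{aligned}\operatorname{Per}(E\cup\mathcal D)&\le \operatorname{Per}(E)+\int_{\mathcal D-E}\operatorname{div}\xi,\\ \operatorname{Per}(E\cap\mathcal D)&\le \operatorname{Per}(E)-\int_{E-\mathcal D}\operatorname{div}\xi.\end{aligned}\tag{2.2}$$
Each inequality holds when its region of integration is bounded and $\xi$ is smooth on the closure of that region.

## 3. Nonexistence of Embedded Minimizing $H$-Planes

The idea is that a link between the two sides of the plane forces a subdisk to cross a large ball twice. A disk on the boundary of that ball then has smaller $\mathcal I_H$.

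*Proof of Theorem 1.1.* Let $0<H\le1/3$. Put $\sigma=\sinh r$ and $s=2/5$, so that $\sigma\le 1/\sqrt8<s$. We use the upper half-space with coordinates $(w,z)=(x,y,z)$. If $\Theta$ has center $w_0$ and radius $a$, then
$$\sinh t_\Theta=\frac{a^2-|w-w_0|^2-z^2}{2az}.\tag{3.1}$$

**Step 1: Barriers.** Choose $\eta\in(0,1)$ with $(1+\eta)^2<1+\sigma^2$. Let $\Theta_1,\Theta_2$ be the unit disks centered at $w_1,w_2=(\pm(1+\eta),0)$. Join them by an arc through $\infty$:
$$A=\Theta_1\cup\Theta_2\cup\{(x,0):|x|\ge1+\eta\}\cup\{\infty\}.$$
By (3.1),
$$\{t_{\Theta_i}>-r\}=\{|w-w_i|^2+(z-\sigma)^2<1+\sigma^2\}.$$
The union of these two sets contains the arc $c_0$ which rises vertically from $w_1$ to height $\sigma$, runs horizontally, and descends vertically to $w_2$.

Let $\mathcal N$ be the union of the sets $\{t_\Theta>r\}$ over all $\Theta$ disjoint from $A$. We claim that there are $\delta\in(0,\sigma/2)$ and $\ell\ge3$ such that
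$$\mathcal N\supset\{x=0,\ z\le2\delta\}\ \cup\ \big(\{z\ge\delta,\ |y|\ge sz\}-T\big),\tag{3.2}$$
where $T=\{|w|<\ell,\ z<\ell\}$.

The disks of radius $\eta/2$ centered on the $y$-axis miss $A$. They give the first set in (3.2) when $\delta$ is small.

For the second set, assume by symmetry that $y>0$. Let $\Theta$ have center $(x,b+a)$ and radius $a$. By (3.1), $t_\Theta(x,y,z)>r$ exactly when
$$(y-b)^2+z^2<2a\,(y-b-\sigma z).\tag{3.3}$$
Taking $b=2$ and $a$ large shows that $\mathcal N\supset\{y>2+\sigma z\}$. The remaining pairs $(y,z)$ satisfy $z\ge\delta$ and $sz\le y\le2+\sigma z$. They form a compact set on which $y-\sigma z\ge(s-\sigma)\delta$. With $b=(s-\sigma)\delta/2$, a single large $a$ gives (3.3) on this whole set. The corresponding disk misses $A$ if $|x|>a+3$. So only a bounded set is left uncovered, and (3.2) follows.

**Step 2: A large ball.** Let $Q$ be the closed hyperbolic ball of radius $R$ centered at $p=(0,0,\delta e^R)$. Its lowest point is $(0,0,\delta)$. For large $R$, the set $S=\partial Q\cap\overline T$ is a cap around this point. It lies in $\{z\le 2\delta\}$ and has area $O(1)$ as $R\to\infty$. Also, $c=c_0\cap Q$ is an arc with endpoints on $S$.

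Let $V=\{y=0\}$, and let $\Pi(x,y,z)=(x,0,\sqrt{y^2+z^2})$ be the nearest point projection to $V$. This map is $1$-Lipschitz. Put $Y=\partial Q\cap\{|y|\ge sz\}$, a union of two caps. Since $|y|/z=\sinh d(\cdot,V)$, the formula for the area of a spherical band and the hyperbolic Pythagorean theorem give
$$|\partial Q-Y|=4\pi s\sinh R,\qquad Y=\partial Q\cap\Pi^{-1}(V_\rho).$$
Here $V_\rho\subset V$ is the closed disk centered at $p$ whose radius satisfies $\cosh\rho=\cosh R/\sqrt{1+s^2}$.

Let $\mu$ be the arc of $\partial Q\cap\{x=0\}$ which projects onto the vertical segment from $p$ down to $(0,0,\delta)$. Define the compact set
$$G=\mu\cup(Y-\operatorname{int}S).$$
Each half of the circle $\partial Q\cap\{x=0\}$ meets $Y$ in an arc. This arc contains an endpoint of $\mu$ and a point of $\partial S$. Thus $\mu-S\subset Y$, and (3.2) gives $G\subset\mathcal N$.

The set $G$ is connected. Indeed, a point of $Y-\operatorname{int}S$ can be moved along its horizontal circle, with $|y|$ increasing, to $\{x=0\}$. From there it can be moved along one of the two arcs above to $\mu$.

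Now let $\Lambda=V_\rho-\{|x|\le2\ell,\ z\le2\ell\}$. For large $R$, this set is connected and contains $p$. The removed rectangle contains $c$ and $\Pi(S)$, so
$$\partial Q\cap\Pi^{-1}(\Lambda)\subset G,\qquad c\cap\Lambda=\emptyset.\tag{3.4}$$
The removed part of $V_\rho$ has area at most $4\ell/\delta$. Hence
$$|\Lambda|=\frac{2\pi\cosh R}{\sqrt{1+s^2}}-O(1),\qquad|\partial Q-G|\le4\pi s\sinh R+O(1).$$
Since $1/\sqrt{1+s^2}>0.9>2s$, we can fix $R$ so large that
$$|\Lambda|>|\partial Q-G|.\tag{3.5}$$

**Step 3: The curve.** Finitely many of the sets $\{t_\Theta>r\}$ defining $\mathcal N$ cover $G$. The set $A$ consists of two disjoint disks joined by an arc. So it lies in a smooth Jordan domain $\Omega^+$ whose closure misses these finitely many disks $\Theta$. Let $\Gamma=\partial\Omega^+$.

Suppose that $\mathcal P$ is a properly embedded minimizing $H$-plane spanning $\Gamma$. Its side $\Delta^+$ is an $H$-set, and $\Delta^-$ is a $(-H)$-set. Lemma 2.3 gives
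$$G\subset\operatorname{int}\Delta^-,\qquad c\subset\operatorname{int}\Delta^+.$$
After moving $\mathcal P$ by a small isometry, these inclusions persist and $\mathcal P$ is transverse to $\partial Q$.

Each curve in $\mathcal P\cap\partial Q$ bounds a disk in $\mathcal P$, and this disk lies in $Q$ by the maximum principle. Hence all components of $\mathcal P\cap Q$ are disks. A generic path in $Q$ from $c$ to $G$ crosses $\mathcal P$ an odd number of times, so it crosses some component $D$ an odd number of times. As $c$ and $G$ are connected, $D$ separates them in $Q$.

Let $U$ be the closed side of $D$ in $Q$ which contains $c$. Then $U$ is a topological ball, and $E=U\cap\partial Q$ is a disk disjoint from $G$. By (2.1) and $H\le1/3$,
$$|D|\le2|E|\le2|\partial Q-G|.\tag{3.6}$$

**Step 4: $D$ covers $\Lambda$ twice.** Join the endpoints of $c$ by an arc $e\subset E$, and let $\lambda=c\cup e$. By (3.4), the loop $\Pi(\lambda)$ misses $\Lambda$.

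The vertical ray below $p$ crosses $c$ exactly once. It misses $\Pi(e)$, because $e\cap\mu=\emptyset$. So $\Pi(\lambda)$ has winding number $\pm1$ about $p$, and hence about every $v\in\Lambda$. Since $\lambda$ is contractible in $U$, we get $\Lambda\subset\Pi(U)$.

For $v\in\Lambda$, the segment $Q\cap\Pi^{-1}(v)$ therefore meets $U$. Its endpoints lie in $G$, which is disjoint from $U$. By Sard's theorem, for almost every $v\in\Lambda$ the segment meets $D$ at least twice. Thus $|D|\ge2|\Lambda|$, which contradicts (3.5) and (3.6). ∎

**Remark 3.1** (Compact disks). Project $\Gamma$ radially to $\partial B_n$, with $n$ large. If an embedded $H$-disk in $B_n$ spans this curve, the proof of Lemma 2.3 again puts $c$ and $G$ on opposite sides of it. Steps 3 and 4 then show that the disk is not minimizing. So the embeddedness theorem [C2, Theorem 1.1] fails in large hyperbolic balls. Theorem 1.1 also contradicts the existence of minimizing planes stated in [C1, §4]. These are Lemmas 2.2 and 3.1 of [C3].

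## 4. Existence of Embedded $H$-Planes

Fix a Jordan curve $\Gamma$ and $0<H<1$. For $a\ge0$, let
$$C_a=\{t_\Theta\le a\ \text{ for all }\Theta\subset\Omega^-\}.$$
This set is closed and convex, and $N_\delta(C_a)\subset C_{a+\delta}$. It contains the half-spaces $\{t_\Theta\ge0\}$ for $\Theta\subset\Omega^+$, and $\partial_\infty C_a=\overline{\Omega^+}$.

By Lemma 2.2, there is a **largest $H$-set $K$ contained in $C_r$**. It contains all the half-spaces just mentioned. We first approximate $K$ from outside by smooth domains.

**Lemma 4.1.** *Let $H_n=H+4/n=\tanh r_n$. For large $n$, there is a closed set $E_n$ with $K\subset E_n\subset C_{r_n}$ such that:*

1. *in $B_{n-1}$, the boundary $\partial E_n$ is smooth and stable, with inward mean curvature $H_n$;*
2. *$J_H(E_n)\le J_H(F)$ whenever $F\supset E_n$ and $F-E_n\subset B_n$.*

*Proof.* Put $\delta=1/n$ and $X=K\cup(N_{2\delta}(K)-B_n)$. Since $r_n\ge r+4\delta$, we have $N_{2\delta}(X)\subset C_{r_n}$. Choose a smooth function $h\ge H_n$ which equals $2\coth\delta$ on $N_\delta(X)$ and equals $H_n$ outside $N_{2\delta}(X)$. By (A), let $E=E_n$ minimize $J_h$ among sets equal to $C_{r_n}$ outside $B_{n+1}$. Property (2) holds because $h\ge H$.

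Apply (2.2) with $\mathcal D=\{t_\Theta\le r_n\}$ and $\xi=\nabla t_\Theta$, where $\Theta\subset\Omega^-$. Outside $\mathcal D$ we have $\operatorname{div}\xi>2H_n=2h$. So intersecting $E$ with $\mathcal D$ would lower $J_h$ unless $E\subset\mathcal D$. Hence $E\subset C_{r_n}$.

Next let $\mathcal D$ be a $\delta$-ball centered in $X$, and let $d$ be the distance to its center. Take $\xi=\nabla\cosh d/\sinh\delta$. On $\mathcal D$ we have $\operatorname{div}\xi\le3\coth\delta<2h$. So adding $\mathcal D$ to $E$ would lower $J_h$ unless $\mathcal D\subset E$. Hence $E\supset N_\delta(X)$.

It remains to show that $\partial E$ misses $N_{2\delta}(K)$. This gives $h=H_n$ near $\partial E\cap B_{n-1}$, and (1) then follows from (A).

Suppose that $\partial E$ meets $N_{2\delta}(K)$. The intersection lies in $B_n$, since $X\subset\operatorname{int}E$. So $m=d(K,\partial E)\in[\delta,2\delta]$ is attained at points $p\in K$ and $q\in\partial E\cap B_n$.

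Let $f$ be the signed distance to $\partial E$, negative inside $E$. Let $\tau$ be the pure translation taking $p$ to $q$ along the geodesic through them. Since $f$ is $1$-Lipschitz and $f\le-m$ on $K$, the function
$$g(x)=f(\tau x)-d(x,\tau x)$$
satisfies $g\le-m$ on $K$, with equality at $p$. At distance $u$ from the axis of $\tau$,
$$\sinh\big(\tfrac12d(x,\tau x)\big)=\cosh u\,\sinh\tfrac m2,$$
so $d(x,\tau x)=m+u^2\tanh\frac m2+O(u^4)$. Thus $\nabla g(p)$ is a unit vector along the axis, and
$$\mathcal Mg(p)=h(q)-2\tanh\tfrac m2\ \ge\ H+4\delta-m\ >\ H.$$
This is impossible, since $K$ is an $H$-set. ∎

*Proof of Theorem 1.2.* By Lemma 2.2, $\limsup E_n$ is an $H$-set in $C_r$, and so it lies in $K$. As $K\subset E_n$, the sets $E_n$ converge to $K$, both locally in the Hausdorff sense and in $L^1_{\rm loc}$.

**Claim 1.** *$K$ is a smooth domain whose boundary is stable and has inward mean curvature $H$.*

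For a ball $b$, taking $F=E_n\cup b$ in Lemma 4.1(2) gives $|\partial E_n\cap b|\le|\partial b|$ for large $n$. So (B) applies. Near a point $p\in\partial K$, a subsequence of $\partial E_n$ consists of $k\ge1$ disjoint graphs converging smoothly. After shrinking the neighborhood, all limit graphs pass through $p$, and they are tangent there.

Suppose that $k\ge2$, and consider the layer between two consecutive graphs. Over a disk of small radius $\varepsilon$, its thickness is $O(\varepsilon^2)+o(1)$. If the layer lay outside $E_n$, filling it in would remove area about $2\pi\varepsilon^2$ and create area $O(\varepsilon^3)+o(1)$. This contradicts Lemma 4.1(2).

So the layer lies in $E_n$. With respect to the upward normal, the lower limit graph then has mean curvature $H$, and the upper one has mean curvature $-H$. They touch at $p$, so $-H\ge H$, which is false. Hence $k=1$, and Claim 1 follows.

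**Claim 2.** *$W=\mathbf H^3-K$ is connected.*

The complement of $C_r$ is the union of the sets $\{t_\Theta>r\}$ with $\Theta\subset\Omega^-$, so it is connected. Let $W_0$ be the component of $W$ containing it. Then $\mathbf H^3-W_0$ lies in $C_r$, contains $K$, and has its boundary in $K$. It is therefore an $H$-set, and by maximality it equals $K$.

**Claim 3.** *Let $c\subset\operatorname{int}K$ and $c'\subset W$ each be a smooth simple closed curve or a properly embedded line, with at least one of them closed. Then their linking number is zero.*

We first choose smooth Jordan curves $c_n\subset C_r$ which agree with $c$ in $B_n$. If $c$ is closed, take $c_n=c$.

If $c$ is a line, use the Klein model. There the closure of $C_r$ is a Euclidean convex set meeting the sphere in $\overline{\Omega^+}$. Take a long subarc of $c$. Join its endpoints by short segments to $\overline{\Omega^+}$, and connect these segments by a path in $\overline{\Omega^+}$. Push the added path slightly into $\operatorname{int}C_r$, keeping it outside $B_n$. A small perturbation gives $c_n$.

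By (C), $c_n$ bounds an immersed minimal disk $M_n$, and $M_n\subset C_r$ by convexity. By Lemma 2.2, $M=\limsup M_n$ is a $0$-set in $W$. Hence $K\cup M$ is an $H$-set in $C_r$, and maximality gives $M\subset K$.

If the linking number were nonzero, $M_n$ would meet $c'$ for all large $n$. The intersection points would stay in a compact set, since either $c'$ is compact or $M_n$ can be taken independent of $n$. Then $M$ would meet $c'\subset W$, a contradiction. Claim 3 follows.

The union of the half-spaces $\{t_\Theta\ge0\}$ with $\Theta\subset\Omega^+$ is connected. Let $\Delta$ be the component of $K$ containing it, and set $\mathcal P_H=\partial\Delta$.

**Claim 4.** *$\mathcal P_H$ is a properly embedded plane spanning $\Gamma$.*

By Claim 1, $\mathcal P_H$ is properly embedded. Every point of $\Omega^+$ has a neighborhood whose part in $\mathbf H^3$ lies in $\Delta$. Every point of $\Omega^-$ has a neighborhood missing $\Delta$. So the two sides of $\mathcal P_H$ have asymptotic boundaries $\overline{\Omega^\pm}$, and $\partial_\infty\mathcal P_H=\Gamma$.

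Each component of $\mathcal P_H$ separates $\mathbf H^3$. Since $\Delta$ and $W$ are connected, there is only one component.

Suppose that the open surface $\mathcal P_H$ is not a plane. Then it contains a simple closed curve $\alpha$ which bounds no compact subsurface. So there is a closed curve or proper line $\beta\subset\mathcal P_H$ crossing $\alpha$ exactly once.

Let $\alpha^+,\beta^+$ be push-offs into $\operatorname{int}K$, and let $\alpha^-,\beta^-$ be push-offs into $W$. The annulus between $\alpha^+$ and $\alpha^-$ meets $\beta$ once, so
$$\operatorname{lk}(\alpha^+,\beta^-)-\operatorname{lk}(\alpha^-,\beta^+)=\operatorname{lk}(\alpha^+,\beta)-\operatorname{lk}(\alpha^-,\beta)=\pm1.$$
Both terms on the left vanish by Claim 3. This contradiction proves Claim 4.

Property (2) holds because $\Delta$ is determined by $\Omega^+$ and $H$. Up to a constant, $\mathcal I_H$ is $J_H$ of the positive side. So property (1) is the following statement.

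**Claim 5.** *$J_H(\Delta)\le J_H(F)$ whenever $F\supset\Delta$ and $F-\Delta$ is bounded.*

Submodularity of perimeter gives
$$J_H(F\cap E_n)+J_H(F\cup E_n)\le J_H(F)+J_H(E_n).$$
By Lemma 4.1(2), $J_H(F\cap E_n)\le J_H(F)$ for large $n$. Lower semicontinuity then gives $J_H(F\cap K)\le J_H(F)$.

Now $F\cap K$ is the union of $\Delta$ and a bounded set $T$ at positive distance from $\Delta$. Since $2\|T\|\le\operatorname{Per}(T)$, we have $J_H(T)\ge0$. Claim 5 and the theorem follow. ∎

### 4.1. Quasi-Fuchsian Manifolds

**Corollary 4.2.** *For $0<|H|<1$, every quasi-Fuchsian manifold $M\simeq\Sigma\times\mathbb R$ with $\Sigma$ closed contains an embedded $H$-surface homotopic to $\Sigma$.*

*Proof.* Apply Theorem 1.2 to the limit set. The plane $\mathcal P_H$ is $\pi_1(M)$-invariant. Its quotient is an embedded $H$-surface whose inclusion into $M$ is a homotopy equivalence. ∎

For $H=0$, the corresponding statement is classical [FHS].

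## 5. Least Area Planes

The following area bound needs no minimizing hypothesis.

**Lemma 5.1.** *Let $D$ be a compact immersed minimal disk whose boundary is divided into $m\ge3$ consecutive arcs. Let $t_1,\dots,t_m$ be signed distance functions to geodesic planes, with $t_j\le0$ on the $j$-th arc. Then the part of $D$ where all $t_j\ge1$ has area at most $(m-2)\pi$.*

*Proof.* Identify $D$ conformally with the unit disk, and let $\omega_j$ be the harmonic measure of the $j$-th arc. Put $\varphi(t)=\frac2\pi\arctan\sinh t$. In $\mathbf H^3$, we have $\operatorname{Hess}t_j=\tanh t_j\,(g_{\mathbf H^3}-dt_j^2)$. Therefore
$$\Delta_D\,\varphi(t_j)=\frac4\pi\,\frac{\tanh t_j}{\cosh t_j}\,\big(1-|\nabla_Dt_j|^2\big).$$
So $\max\{\varphi(t_j),0\}$ is subharmonic. It is less than $1$ and vanishes on the $j$-th arc, so it is at most $1-\omega_j$. As $\varphi(1)>1/2$, we get $\omega_j<1/2$ wherever $t_j\ge1$.

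The set where all $\omega_j<1/2$ is the ideal polygon whose vertices are the endpoints of the arcs. Its Poincaré area is $(m-2)\pi$. By the Gauss equation, $D$ has curvature at most $-1$. By the Ahlfors–Schwarz lemma [Ah], its metric is at most the Poincaré metric. ∎

*Proof of Theorem 1.3.* Choose smooth Jordan curves $\gamma_n\subset\partial B_n$ converging uniformly to $\Gamma$ as parametrized curves in the closed ball model. For example, project radially the level curves of a Riemann map of $\Omega^-$ and use Carathéodory's theorem. By (C), $\gamma_n$ bounds an embedded least area disk $D_n$.

Let $Q\subset\mathbf H^3$ be compact. Divide $\Gamma$ into finitely many arcs, each lying in the interior of a round disk $\Theta_j$ so small that $t_{\Theta_j}\le-1$ on $Q$. For large $n$, Lemma 5.1 applies to $D_n$ with $t_j=-t_{\Theta_j}$. It bounds $|D_n\cap Q|$ independently of $n$.

By (B) and the strong maximum principle, a subsequence converges smoothly, with finite multiplicity, to a properly embedded minimal surface $L$. The convex hull property gives $\partial_\infty L\subset\Gamma$.

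Let $\Sigma$ be a component of $L$. It is two-sided, so over each compact subdomain the nearby sheets of $D_n$ are ordered graphs. A simple closed curve $\alpha\subset\Sigma$ therefore lifts to simple closed curves in $D_n$. These bound subdisks lying in a fixed ball. For large $n$, such a subdisk lies in a thin tubular neighborhood of $L$, and it projects to a null-homotopy of $\alpha$ in $\Sigma$. Since $\mathbf H^3$ contains no closed minimal surface, $\Sigma$ is a plane.

Each smooth compact subdisk of $\Sigma$ is a smooth limit of subdisks of $D_n$. A competitor of smaller area, together with a thin annulus, would contradict the least area property of $D_n$. So $\Sigma$ is a least area plane.

Finally, take a proper line transverse to $L$ whose ends are radial rays tending to points of $\Omega^+$ and $\Omega^-$. For large $n$, it crosses $D_n$ an odd number of times. By the convex hull property, all crossings lie in a fixed compact subarc. Hence the line crosses some component $\Sigma$ of $L$ an odd number of times.

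Since $\partial_\infty\Sigma\subset\Gamma$, each of the connected sets $\Omega^\pm$ is adjacent to just one side of $\Sigma$. By the odd crossing number, these sides are different. Thus $\Sigma$ spans $\Gamma$. ∎

## 6. Final Remarks

### 6.1. One-Sided Minimization

Theorems 1.1 and 1.2 are consistent. The competitor $E$ in Section 3 is obtained by cutting into the side toward which the mean curvature vector points. Theorem 1.2 concerns competitors on the other side. When $H=0$, the sets $\{t_{\Theta_i}>-r\}$ do not overlap, so the arc $c$ does not exist.

### 6.2. Large Mean Curvature

The constant $1/3$ comes from comparing (3.5) with (3.6), and we do not claim that it is sharp. For $1/3<|H|<1$, Theorem 1.2 gives an embedded $H$-plane spanning every Jordan curve. In that range, we neither prove nor disprove that such a plane can always be chosen to minimize on both sides.

## References

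[Ah] L. Ahlfors, *An extension of Schwarz's lemma*, Trans. Amer. Math. Soc. 43 (1938).

[An] M. Anderson, *Complete minimal hypersurfaces in hyperbolic $n$-manifolds*, Comment. Math. Helv. 58 (1983).

[AM] L. Andersson and J. Metzger, *The area of horizons and the trapped region*, Comm. Math. Phys. 290 (2009).

[C0] B. Coskunuzer, *Properly embedded least area planes in Gromov hyperbolic 3-spaces*, arXiv:math/0609099.

[C1] B. Coskunuzer, *Asymptotic $H$-Plateau problem in $\mathbb H^3$*, Geom. Topol. 20 (2016); arXiv:1505.00650.

[C2] B. Coskunuzer, *Embeddedness of the solutions to the $H$-Plateau problem*, arXiv:1504.00661.

[C3] B. Coskunuzer, *Embedded $H$-planes in hyperbolic 3-space*, arXiv:1705.02951.

[Ei] M. Eichmair, *The Plateau problem for marginally outer trapped surfaces*, J. Differential Geom. 83 (2009).

[FHS] M. Freedman, J. Hass and P. Scott, *Least area incompressible surfaces in 3-manifolds*, Invent. Math. 71 (1983).

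[Gu] R. Gulliver, *Regularity of minimizing surfaces of prescribed mean curvature*, Ann. of Math. 97 (1973).

[Ha] P. Hall, *Two topological examples in minimal surface theory*, J. Differential Geom. 19 (1984).

[HI] G. Huisken and T. Ilmanen, *The inverse mean curvature flow and the Riemannian Penrose inequality*, J. Differential Geom. 59 (2001).

[HLS] Z. Huang, B. Lowe and A. Seppi, *Uniqueness and non-uniqueness for the asymptotic Plateau problem in hyperbolic space*, arXiv:2309.00599.

[Ma] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.

[MY] W. Meeks and S.-T. Yau, *The classical Plateau problem and the topology of three-dimensional manifolds*, Topology 21 (1982).

[Mo] C. Morrey, *The problem of Plateau on a Riemannian manifold*, Ann. of Math. 49 (1948).

[RST] H. Rosenberg, R. Souam and E. Toubiana, *General curvature estimates for stable $H$-surfaces in 3-manifolds and applications*, J. Differential Geom. 84 (2010).

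[SS] L. Sarnataro and D. Stryker, *Optimal regularity for minimizers of the prescribed mean curvature functional over isotopies*, arXiv:2304.02722.

[So] T. Soma, *Existence of least area planes in hyperbolic 3-space with co-compact metric*, Topology 43 (2004).

[Sp] E. Spadaro, *Mean-convex sets and minimal barriers*, arXiv:1112.4288.

[Wh] B. White, *Controlling area blow-up in minimal or bounded mean curvature varieties*, arXiv:1207.3448.

[ZZ] X. Zhou and J. Zhu, *Existence of hypersurfaces with prescribed mean curvature I: generic min-max*, Camb. J. Math. 8 (2020).
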